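\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\br}{\mathbf r}
\newcommand{\bx}{\mathbf x}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof of Pintz's theorem on patterns of primes in arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By the theorem of Green and Tao \cite{GT2008}, the primes contain arithmetic progressions of every finite length. Soon after Zhang's work \cite{Zha2014} on bounded gaps, Maynard \cite{May2015} and Tao showed that every admissible set which is large enough in terms of $m$ has infinitely many translates containing at least $m$ primes. (A finite set of integers is \emph{admissible} if it misses a residue class modulo every prime.) Pintz \cite{Pin2015} united the two results.

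Call a set of integers $h_1<\dots<h_m$ \emph{good} if, for every $\ell$, there are infinitely many non-trivial $\ell$-term arithmetic progressions such that $x+h_1,\dots,x+h_m$ are consecutive primes for each term $x$ of the progression. We give a simpler proof of Pintz's result, which reads as follows.

\begin{theorem}\label{th:1}
Let $m\ge1$ and let $\mathcal A$ be a set of $r$ integers, where $r\ge r_0(m)$. Then $\mathcal A$ has $\gg_m r^m$ good subsets of size $m$.
\end{theorem}

The proof in \cite{Pin2015} starts from the three main propositions of \cite{May2015}. A further estimate shows that translates with a small prime factor carry little of Maynard's weight, and an upper bound sieve with an extremal argument makes the primes consecutive. The progressions then come from Theorem~5 of \cite{Pin2010}, which adapts the pseudorandom majorant of Green and Tao to tuples of almost primes. Thus two sieve weights are analysed separately and afterwards compared.

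Later work offers other routes. Maynard \cite{May2016} gives a general lower bound for the number of translates containing many primes. Bienvenu, Shao and Ter\"av\"ainen \cite{BST2023} combine his sieve with nilsequences to obtain general linear configurations. Progressions also follow at once from Maynard's count and the quasipolynomial bound in Szemer\'edi's theorem stated in the preprint \cite{OAI2026}. That route still needs the sieve, and it replaces transference by a far longer argument built on the inverse theorem for the Gowers norms.

We use a single weight $\nu T^2$. Here $\nu$ is a Selberg sieve for the primes up to $N^\eta$, and $T$ is a sum of Maynard's type involving only the primes above $N^\eta$. An integer below $N^2$ has boundedly many prime factors of the second kind, so \emph{$T$ is bounded}. The weight which detects the primes is therefore dominated by the majorant $\nu$ by construction, and there is nothing to compare. Moreover, when the weights are written in terms of Ramanujan sums, one mean value estimate gives both sieve sums as well as the pseudorandomness of~$\nu$. We need no contour or Fourier integrals, no inversion between sieve variables and no correlation condition.

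Apart from Mertens' estimates we quote two general results: the Bombieri--Vinogradov theorem and the purely combinatorial relative Szemer\'edi theorem. The original proof also rests on versions of both. Nothing is assumed about sieves or small gaps between primes; the Maynard--Tao theorem is proved again along the way.

Several devices are borrowed. The comparison of two sieve sums, the truncated product $F$ with its second moment analysis, and the deduction of Theorem~\ref{th:1} from Theorem~\ref{th:2} follow \cite{May2015}; see also \cite{Pol2014}. Lemma~\ref{lem:1} is a variant of the formulae in Section~5 of \cite{May2015}. The Ramanujan expansion of Selberg's sieve is classical (cf.\ \cite{RR2001}), and so is a preliminary sieving by small primes (for its use in the Maynard--Tao method see \cite{Kou2019}). The $W$-trick and the use of a sieve as majorant come from \cite{GT2008}, and the congruences which force the primes to be consecutive come from \cite{BFT2015}.

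\section{Preparation. Reduction of Theorem~\ref{th:2} to a mean value estimate}

As in \cite{Pin2015}, the main statement concerns a single admissible set.

\begin{theorem}\label{th:2}
Let $m\ge1$, $L=4m+1$ and $k=\lceil Le^L\rceil$. Every admissible set $\mathcal H$ with at least $k$ elements has a good subset of size $m$.
\end{theorem}

\noindent{\bf Remark.}
\begin{itemize}
\item[(i)] Theorem~2 of \cite{Pin2015} assumes $|\mathcal H|=\lceil Cm^2e^{4m}\rceil$ with a large constant $C$. For $C\ge9e^5$ our theorem applies to such a set, even with $m+1$ in place of $m$.
\item[(ii)] If $h_0'<\dots<h_m'$ is the resulting good set, then the primes $p=x+h_0'$ form arbitrarily long progressions in which $p+(h_j'-h_0')$ is always the $j$-th prime after $p$. The theorems of \cite{Pin2015} are worded in terms of such a prime $p$. The translation of the pattern is left implicit there, but it is necessary, since all elements of $\mathcal H$ may be odd.
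\end{itemize}

To deduce Theorem~\ref{th:1}, take the primes $p\le k$ in turn and remove from $\mathcal A$ a least populated class modulo $p$. There remain $r'\ge r\prod_{p\le k}(1-1/p)\ge r/k$ elements, and any $k$ of them form an admissible set. If $r\ge k^2$, then by Theorem~\ref{th:2} the number of good $m$-subsets is at least
\[
\binom{r'}{k}\Big/\binom{r'-m}{k-m}=\binom{r'}{m}\Big/\binom{k}{m}\gg_m r^m .
\]

We next state the two quoted results. The letter $p$ always denotes a prime, $\chi_{\mathcal P}$ is the indicator function of the primes, $\E$ is an average, and $\Z_N=\Z/N\Z$.

\medskip\noindent{\bf Theorem A} (Bombieri--Vinogradov; see \cite[Chapter~28]{Dav2000}).
{\it For fixed $\theta<1/2$ and $A>0$ we have $\sum_{q\le x^\theta}\Delta(x,q)\ll x(\log x)^{-A}$, where}
\[
\Delta(x,q)=\max_{2\le v\le x}\ \max_{(a,q)=1}\Bigl|\pi(v;q,a)-\frac{\operatorname{li}v}{\varphi(q)}\Bigr| .
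\]

\noindent{\bf Theorem B} (Conlon, Fox and Zhao \cite[Theorem~2.4]{CFZ2015}).
{\it Let $\ell\ge3$ and $\delta>0$. Let $\Psi_\ell$ consist of the $\ell2^{\ell-1}$ linear forms
\[
\sum_{1\le i\le\ell,\ i\ne j}(i-j)\,x_i^{(\varepsilon_i)}\qquad(1\le j\le\ell,\ \ \varepsilon_i\in\{0,1\})
\]
in the $2\ell$ variables $x_i^{(0)},x_i^{(1)}$. Suppose that $\nu=\nu_N:\Z_N\to[0,\infty)$ satisfies
\begin{equation}\label{eq:lfc}
\E_{\bx\in\Z_N^{2\ell}}\prod_{\psi\in\Psi}\nu(\psi(\bx))=1+o(1)\quad\text{for every }\Psi\subseteq\Psi_\ell
\end{equation}
as $N\to\infty$ through the primes. If $N$ is large, $0\le f\le\nu$ and $\E f\ge\delta$, then}
\begin{equation}\label{eq:count}
\E_{n,d\in\Z_N}\,f(n)f(n+d)\cdots f(n+(\ell-1)d)\ge c(\ell,\delta)>0 .
\end{equation}

A short derivation of Theorem~B from Szemer\'edi's theorem is given in \cite{CFZ2014}.

In proving Theorem~\ref{th:2} we may pass to a subset and translate, so let $\mathcal H$ consist of $0=h_1<\dots<h_k$. Fix $\ell\ge3$ and let $N$ tend to infinity through the primes. Implied constants may depend on $m$, $\mathcal H$ and $\ell$. Put
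\begin{equation}\label{eq:par}
\eta=\frac1{kL^2\ell2^\ell},\qquad z=N^\eta,\qquad w=\log\log\log N,\qquad W=\prod_{p\le w}p,
\end{equation}
\[
V=\prod_{p\le z}\Bigl(1-\frac1p\Bigr)^{-1},\qquad B=\prod_{w<p\le N}\Bigl(1-\frac1p\Bigr)^{-1}.
\]
Both $W$ and $B$ are $O(\log N)$.

Assign distinct primes $p_h\in(h_k,w]$ to the integers $h\in[0,h_k]\setminus\mathcal H$. No $p_h$ divides any $h_i-h$. By admissibility and the Chinese remainder theorem there is therefore an integer $b\in[WN,WN+W)$ with $p_h\mid b+h$ for all these $h$ and $(b+h_i,W)=1$ for all $i$. Write
\[
X_i(n)=Wn+b+h_i\qquad(1\le i\le k).
\]
For $0\le n<N$ we have $N<X_i(n)\le3WN$, and \emph{every prime between $X_1(n)$ and $X_k(n)$ is one of the $X_i(n)$}.

For squarefree $r$ define the normalized Ramanujan sum
\[
u_r(x)=\prod_{p\mid r}u_p(x),\qquad
u_p(x)=\begin{cases}-1&\text{if }p\mid x,\\ 1/(p-1)&\text{if }p\nmid x.\end{cases}
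\]
Given real coefficients $y_\br$ indexed by $\br=(r_1,\dots,r_t)$, put
\[
U_y(x_1,\dots,x_t)=\sum_\br y_\br\prod_{i=1}^tu_{r_i}(x_i),\qquad
Q(y)=\sum_\br\frac{y_\br^2}{\varphi(r_1)\cdots\varphi(r_t)} .
\]
Let $y^{(j)}$ denote the coefficients $\sum_{r_j}y_\br/\varphi(r_j)$, indexed by the remaining $t-1$ variables. The only sieve estimate we need is the following approximate Parseval identity, whose proof is deferred to Section~\ref{sec:3}.

\begin{lemma}\label{lem:1}
Fix $s,t\ge1$ and $0<\rho<1/4$. Suppose that $|y_\br|\le1$, and that $y_\br=0$ unless each $r_i$ is squarefree and coprime to $W$ and $r_1\cdots r_t\le N^\rho$.

{\rm(a)} Let $\xi_1,\dots,\xi_t:\Z^s\to\Z$ be affine forms. Suppose that, for every $p>w$, each form vanishes on a proportion $1/p$ of $\Z_p^s$, and any two vanish together on a proportion at most $1/p^2$. Then for convex $K\subseteq[0,N)^s$,
\[
\sum_{\bx\in K\cap\Z^s}U_y\bigl(\xi_1(\bx),\dots,\xi_t(\bx)\bigr)^2=\operatorname{vol}(K)\,Q(y)+o(N^sB^t).
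\]

{\rm(b)} If $t=k$ and $1\le j\le k$, then
\[
\sum_{0\le n<N}\chi_{\mathcal P}(X_j(n))\,U_y\bigl(X_1(n),\dots,X_k(n)\bigr)^2
=\frac{WN\bigl(Q(y^{(j)})+o(B^{k+1})\bigr)}{\varphi(W)\log N}.
\]
The error terms are uniform in $y$, the $\xi_i$ and $K$.
\end{lemma}

\noindent{\bf The small primes.}
Let $\mathcal D$ be the set of divisors $d\le z^L$ of $\prod_{w<p\le z}p$, and put
\begin{equation}\label{eq:nu}
G=\sum_{d\in\mathcal D}\frac1{\varphi(d)},\qquad
\nu(n)=G^{-k}\prod_{i=1}^k\Bigl(\sum_{d\in\mathcal D}u_d(X_i(n))\Bigr)^2\quad(0\le n<N).
\end{equation}
We regard $\nu$ as a function on $\Z_N$. Summing over \emph{all} divisors $d$ of $\prod_{w<p\le z}p$, we have
\[
\sum_d\frac1{\varphi(d)}=\frac{\varphi(W)}WV=:V_0,\qquad
\sum_d\frac{\log d}{\varphi(d)}=V_0\sum_{w<p\le z}\frac{\log p}p\le V_0\log z
\]
for large $N$. So the divisors $d>z^L$ contribute at most $V_0/L$ to the first sum. Together with Mertens' theorem this gives
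\begin{equation}\label{eq:G}
G\ge\Bigl(1-\frac1L\Bigr)\frac{\varphi(W)}WV\gg B .
\end{equation}

Let us verify \eqref{eq:lfc} for a non-empty $\Psi\subseteq\Psi_\ell$. Cut $[0,N)^{2\ell}$ into $O(1)$ convex pieces on which all the integers $c_\psi=\lfloor\psi(\bx)/N\rfloor$ are constant. On each piece the product in \eqref{eq:lfc} equals $G^{-t}U_y^2$, evaluated at the $t=k|\Psi|$ forms $X_i(\psi(\bx)-c_\psi N)$, where $y$ is the indicator function of $\mathcal D^t$. Here $Q(y)=G^t$, and $z^{Lt}\le N^{1/10}$ by \eqref{eq:par}. Distinct $\psi$ involve distinct sets of variables, with coefficients less than $w$ in absolute value. They are therefore non-zero and pairwise linearly independent modulo every $p>w$. Two forms with the same $\psi$ differ by some $h_i-h_{i'}$ and never vanish together modulo $p$. Thus Lemma~\ref{lem:1}(a) applies. Adding up the pieces, we find that the average in \eqref{eq:lfc} is $1+o(B^t/G^t)=1+o(1)$.

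\medskip\noindent{\bf The large primes.}
Let $F(v_1,\dots,v_k)=1/(v_1\cdots v_k)$ if all $v_i\in[1,e^L]$ and $\sum v_i\le k(L+2)$, and let $F=0$ elsewhere. Put
\[
I=\int F^2\,dv_1\cdots dv_k>0,\qquad J=\int\Bigl(\int F\,dv_1\Bigr)^2dv_2\cdots dv_k .
\]
With $Z=\int_1^{e^L}v^{-2}dv=1-e^{-L}$ we have $I\le Z^k\le Z^{k-1}$. Regard $v_2,\dots,v_k$ as independent random variables with density $1/(Zv^2)$ on $[1,e^L]$. Each has mean $L/Z\le L+\frac12$ and second moment $e^L$. By Chebyshev's inequality their sum exceeds $k(L+\frac32)$ with probability at most $ke^L/k^2\le1/L$. When it does not, $v_1$ may range over all of $[1,e^L]$, because $e^L\le k/2$, and then $\int dv_1/v_1=L$. Hence
\begin{equation}\label{eq:JI}
J\ge L^2Z^{k-1}(1-1/L)\ge L(L-1)I .
\end{equation}

Let $\mathcal R$ be the set of squarefree numbers, including $1$, with no prime factor $p\le z$. For $r\in\mathcal R$ put
\[
\tau(r)=\kappa\sum_{r'\in\mathcal R,\ r'\le r}\frac1{\varphi(r')},\qquad\text{where}\quad\kappa=\frac{4k(L+3)V}{\log N}.
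\]
By Mertens' theorem $\kappa$ tends to $4k(L+3)e^\gamma\eta$, which lies in $(0,1)$. We use $\tau(r)$ in place of the customary multiple of $\log r$, so that the sums below are Riemann sums by definition. Let
\begin{equation}\label{eq:T}
T(n)=\sum_{\br\in\mathcal R^k}F\bigl(\tau(r_1),\dots,\tau(r_k)\bigr)\prod_{i=1}^ku_{r_i}(X_i(n)).
\end{equation}
The quantity $V\tau(r)/\kappa$ is the sum of $1/a$ over all $a\ge1$ whose distinct prime factors above $z$ have product at most $r$. It is thus at least $\sum_{a\le r}1/a\ge\log r$. In every non-zero term of \eqref{eq:T} we have $\sum\tau(r_i)\le k(L+2)$, and so
\begin{equation}\label{eq:level}
r_1\cdots r_k\le N^{(L+2)/(4L+12)} .
\end{equation}
Each $X_i(n)\le N^2$ has at most $2/\eta$ prime factors above $z$. Since $0\le F\le1$, we obtain the key bound
\begin{equation}\label{eq:bounded}
|T(n)|\le\prod_{i=1}^k\prod_{z<p\le N}\bigl(1+|u_p(X_i(n))|\bigr)
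\le2^{2k/\eta}\prod_{z<p\le N}\Bigl(1-\frac1p\Bigr)^{-k}\ll1 .
\end{equation}

We now compare the averages over $0\le n<N$
\[
S_1=\E\,\nu(n)T(n)^2,\qquad S_2=\E\,\nu(n)T(n)^2\sum_{j=1}^k\chi_{\mathcal P}(X_j(n)).
\]
As $u_du_r=u_{dr}$ for $d\in\mathcal D$ and $r\in\mathcal R$, we have $G^k\nu T^2=U_y(X_1,\dots,X_k)^2$, where
\[
y_{d_1r_1,\dots,d_kr_k}=F\bigl(\tau(r_1),\dots,\tau(r_k)\bigr)\qquad(d_i\in\mathcal D,\ r_i\in\mathcal R)
\]
and $y$ vanishes elsewhere. By \eqref{eq:par} and \eqref{eq:level}, these coefficients satisfy the hypotheses of Lemma~\ref{lem:1} with $\rho=\frac{L+2}{4L+12}+kL\eta<\frac14$.

The points $\tau(r)$ start at $\tau(1)=\kappa<1$ and increase to infinity. For $r>1$ the gap preceding $\tau(r)$ is $\kappa/\varphi(r)\le1/(z-1)=o(1)$. Consequently $(\kappa/G)^kQ(y)$ is a Riemann sum for $I$, with mesh tending to zero. Likewise, on expanding the square and using the symmetry of $F$, we see that $(\kappa/G)^{k+1}Q(y^{(j)})$ is a Riemann sum for $J$, written as a $(k+1)$-fold integral. Both integrands are continuous on a compact polytope and vanish outside it, so these sums tend to $I$ and $J$. Lemma~\ref{lem:1}(a), with $s=1$ and $\xi_i=X_i$, and Lemma~\ref{lem:1}(b) now give, in view of $B\ll G$,
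\[
S_1=\frac{I+o(1)}{\kappa^k},\qquad S_2=\frac{kWG}{\varphi(W)\log N}\cdot\frac{J+o(1)}{\kappa^{k+1}} .
\]
Hence $S_1\gg1$, and by \eqref{eq:G}, \eqref{eq:JI} and $L=4m+1$,
\begin{equation}\label{eq:ratio}
\frac{S_2}{S_1}\ge\frac{(L-1)^2}{4(L+3)}-o(1)=m-1+\frac1{m+1}-o(1).
\end{equation}

\noindent{\bf The progressions.}
Let $\mathcal N$ be the set of $n\in[0,N)$ for which at least $m$ of the $X_i(n)$ are prime. By \eqref{eq:ratio} and \eqref{eq:bounded},
\[
1\ll S_2-(m-1)S_1\le k\,\E\,1_{\mathcal N}\,\nu T^2\ll\E\,1_{\mathcal N}\,\nu .
\]
Classify the $n\in\mathcal N$ by the indices of the first $m$ primes among the $X_i(n)$, and by whether $n<N/2$. There are at most $2\binom km$ classes, so one of them, say $\mathcal N'$, satisfies $\E\,1_{\mathcal N'}\nu\ge\delta$ with $\delta>0$ independent of $N$.

Apply Theorem~B to $f=1_{\mathcal N'}\nu$. Trivially $\nu\le z^{2kL}$, so the terms with $d=0$ contribute at most $z^{2kL\ell}/N=o(1)$ to \eqref{eq:count}. Thus $\mathcal N'$ contains a non-trivial progression $n_1,\dots,n_\ell$ modulo $N$. It is also a progression in $\Z$, since $n_{i-1}-2n_i+n_{i+1}$ is divisible by $N$ and, all terms lying in the same half of $[0,N)$, is less than $N$ in absolute value. Let $\mathcal H'\subseteq\mathcal H$ be the $m$-subset belonging to the class $\mathcal N'$. By the choice of $b$, each of the sets $Wn_i+b+\mathcal H'$ consists of $m$ consecutive primes.

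We have found such a subset $\mathcal H'$ for every $\ell\ge3$. As $\mathcal H$ is finite, the same subset occurs for infinitely many $\ell$. It is good, because a sufficiently long progression contains as many progressions of a given length as we wish. Only Lemma~\ref{lem:1} remains to be proved.

\section{Proof of Lemma~\ref{lem:1}. Completion of the proof of Theorem~\ref{th:2}}\label{sec:3}

We first treat the case in which different primes behave independently. Put $P=\prod_{w<p\le N}p$.

\begin{lemma}\label{lem:2}
Let $t$ be fixed and let $x_1,\dots,x_t$ be random residues modulo $P$. Suppose that the vectors $(x_1,\dots,x_t)\bmod p$, for $p\mid P$, are independent, and that
\[
\Pr(p\mid x_i)=\frac1p+O(p^{-2}),\qquad\Pr(p\mid x_i\text{ and }p\mid x_j)=O(p^{-2})\quad(i\ne j).
\]
If $y$ is supported on $t$-tuples of divisors of $P$ and $|y_\br|\le1$, then
\[
\E\,U_y(x_1,\dots,x_t)^2=Q(y)+O(B^t/w).
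\]
\end{lemma}

\begin{proof}
For $\alpha,\beta\subseteq\{1,\dots,t\}$ put
\[
M_p(\alpha,\beta)=\E\prod_{i\in\alpha}u_p(x_i)\prod_{i\in\beta}u_p(x_i),\qquad
D_p(\alpha,\beta)=\frac{1_{\alpha=\beta}}{(p-1)^{|\alpha|}} .
\]
We claim that $M_p=D_p+O(p^{-2})$. Both equal $1$ if $\alpha=\beta=\emptyset$. If $\alpha\cup\beta=\{i\}$, the claim says that $\E\,u_p(x_i)=O(p^{-2})$ and $\E\,u_p(x_i)^2=1/(p-1)+O(p^{-2})$, which is immediate. If $\alpha\cup\beta$ contains two indices $i\ne j$, then $D_p\ll p^{-2}$. In this case also $|M_p|\le\E|u_p(x_i)u_p(x_j)|\ll p^{-2}$, because $|u_p(x)|\le1$ and $|u_p(x)|\le1_{p\mid x}+1/(p-1)$.

Choosing two tuples $\br,\br'$ of divisors of $P$ amounts to choosing, for every $p\mid P$, the sets $\alpha_p=\{i:p\mid r_i\}$ and $\beta_p=\{i:p\mid r_i'\}$. By independence,
\[
\E\,U_y^2-Q(y)=\sum_{\br,\br'}y_\br y_{\br'}\Bigl(\prod_{p\mid P}M_p(\alpha_p,\beta_p)-\prod_{p\mid P}D_p(\alpha_p,\beta_p)\Bigr).
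\]
Write $M_p=D_p+(M_p-D_p)$, multiply out and take absolute values. Since $\sum_{\alpha,\beta}D_p(\alpha,\beta)=(1-1/p)^{-t}$, the result is at most
\[
\prod_{p\mid P}\Bigl(\Bigl(1-\frac1p\Bigr)^{-t}+O(p^{-2})\Bigr)-\prod_{p\mid P}\Bigl(1-\frac1p\Bigr)^{-t}\ll\frac{B^t}w .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:1}]
(a) Expand the square as $\sum_{\br,\br'}y_\br y_{\br'}\,g(\bx)$, where
\[
g(\bx)=g_{\br,\br'}(\bx)=\prod_iu_{r_i}(\xi_i(\bx))\,u_{r_i'}(\xi_i(\bx)).
\]
We have $|g|\le1$, and $g$ is periodic modulo the least common multiple $q$ of all the $r_i$ and $r_i'$. Here $q\mid P$ and $q\le N^{2\rho}$. A given $q$ arises from at most $4^{t\omega(q)}$ pairs $\br,\br'$, where $\omega(q)$ is the number of prime factors of $q$.

Tile $\mathbb R^s$ by cubes of side $q$. As $K$ is convex, $O((N/q)^{s-1})$ of them meet its boundary. So the sum of $g$ over $K\cap\Z^s$ is $\operatorname{vol}(K)\,\E g+O(qN^{s-1})$, the mean being taken over $\bx\in\Z_P^s$. By the Chinese remainder theorem Lemma~\ref{lem:2} applies to $x_i=\xi_i(\bx)$, and the main terms add up to $\operatorname{vol}(K)(Q(y)+O(B^t/w))$. The errors add up to
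\[
\ll N^{s-1}\sum_{q\le N^{2\rho}}4^{t\omega(q)}q\le N^{s-1+4\rho+o(1)}=o(N^s).
\]

(b) If $X_j(n)$ is prime, then $u_{r_j}(X_j(n))=1/\varphi(r_j)$, since $X_j(n)>N$. We may therefore replace $U_y$ by $U_{y^{(j)}}$, evaluated at the $X_i(n)$ with $i\ne j$. Note that $|y^{(j)}|\le B$ and $Q(y^{(j)})\le B^{k+1}$. Expand the square into functions $g(n)$ of period $q$, as in (a). For $p>w$ we have $\sum_{a\bmod p}|u_p(X_i(a))|=2$, whence
\begin{equation}\label{eq:l1}
\sum_{a\bmod q}|g(a)|\le2^{\omega(q)} .
\end{equation}
Consider the $n\in[0,N)$ with $n\equiv a\pmod q$ and $X_j(n)$ prime. There are none if $(X_j(a),q)>1$. Otherwise their number is $\Pi/\varphi(q)+O(\Delta_q)$, where $\Delta_q=\Delta(3WN,Wq)$ and
\[
\Pi=\frac1{\varphi(W)}\int_{X_j(0)-1}^{X_j(N)-1}\frac{dv}{\log v}\sim\frac{WN}{\varphi(W)\log N}.
\]

The main terms thus add up to $\Pi\,\E\,U_{y^{(j)}}^2$, with $n$ now uniformly distributed on the classes modulo $P$ for which $(X_j(n),P)=1$. For this distribution a prime $p\mid P$ divides each $X_i(n)$, $i\ne j$, with probability $1/(p-1)$, and never divides two of them. Lemma~\ref{lem:2}, applied to $y^{(j)}/B$ with $t=k-1$, gives
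\[
\E\,U_{y^{(j)}}^2=Q(y^{(j)})+O(B^{k+1}/w).
\]

It remains to bound the errors. We use \eqref{eq:l1}, the trivial estimate $\Delta_q\ll WN/\varphi(q)$ and Cauchy's inequality. The total error is
\[
\ll B^2\sum_{\substack{q\mid P\\ q\le N^{2\rho}}}4^{k\omega(q)}\Delta_q
\ll B^2\Bigl(WN\sum_{q\mid P}\frac{16^{k\omega(q)}}{\varphi(q)}\Bigr)^{1/2}\Bigl(\sum_{q\le N^{2\rho}}\Delta_q\Bigr)^{1/2}.
\]
The first bracket is at most $N(\log N)^{O(1)}$. Since $2\rho<1/2$, Theorem~A bounds the second by $O_A(N(\log N)^{-A})$ for every $A$. The total error is therefore $o(\Pi)$. This proves Lemma~\ref{lem:1}, and with it Theorems~\ref{th:2} and~\ref{th:1}.
\end{proof}

\end{document}
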